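\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{organisation}{Organisation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diff}{D_+^{\beta_+}D_-^{\beta_-}}
\newcommand{\lqr}{{L^q_tL^r_x}}
\newcommand{\lqrd}{{L^{q'}_tL^{r'}_x}}

\begin{document}

\title[Critical smoothing estimates: a short proof]{A short proof of the critical smoothing estimates for the kinetic transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bez, Cunanan and Lee, completing work of Bennett, Bez, Guti\'errez and Lee, found the exact range of the mixed-norm smoothing estimates in hyperbolic Sobolev spaces for velocity averages over the sphere and the ball. We give a short self-contained proof of their theorem. One argument covers all dimensions and both critical and non-critical regularity: we decompose dyadically in the distance to the cone, square the sum, and apply H\"older's inequality. Neither Strichartz estimates nor real interpolation are used.
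\end{abstract}

\maketitle

\section{Introduction}

A solution of the kinetic transport equation is in general no smoother than its data, but its averages in the velocity variable are. Results of this kind, known as \emph{averaging lemmas}, go back to Golse--Perthame--Sentis \cite{GPS} and Golse--Lions--Perthame--Sentis \cite{GLPS}. Their place in kinetic theory is described in the survey \cite{Perthame}.

The free equation $(\partial_t+v\cdot\nabla)F=0$ with data $f(x,v)$ is solved by $f(x-tv,v)$, and this paper concerns the averages
\[
\rho f(x,t)=\int_{\R^d}f(x-tv,v)\dd\mu(v),\qquad (x,t)\in\R^{d+1}.
\]
We write $\rho_{\mathrm s}$ when $\mu$ is the surface measure $\sigma$ of the unit sphere, and $\rho_{\mathrm b}$ when $\mu$ is Lebesgue measure on the unit ball. The question is when
\begin{equation}\label{e:smoothing}
\|\diff\rho f\|_{\lqr}\le C\|f\|_{L^2_{x,v}}.
\end{equation}
Here $L^2_{x,v}=L^2(\mathrm{d}x\dd\mu(v))$, and $D_+^{\beta_+}$ and $D_-^{\beta_-}$ multiply the space-time Fourier transform by $(|\xi|+|\tau|)^{\beta_+}$ and $||\xi|-|\tau||^{\beta_-}$. Scaling dictates that
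\begin{equation}\label{e:scaling}
\beta_++\beta_-=\frac dr+\frac1q-\frac d2.
\end{equation}

For $q=r=2$, such estimates were proved by Bournaveas and Perthame \cite{BP} when $d=2,3$, and by Bournaveas and Guti\'errez \cite{BG} for all $d\ge2$. Bennett, Bez, Guti\'errez and Lee \cite{BBGL} considered all $q,r\in[2,\infty)$ and showed that the threshold for the sphere is
\[
\beta_-^*=\max\bigg\{\frac1q+\frac{d-1}{2r}-\frac{d-1}2,\,-\frac{d-1}4\bigg\}.
\]
The estimates at the threshold which remained open were proved by Bez, Cunanan and Lee \cite{BCL}, with the following outcome.

\begin{theorem}[Unit sphere, \cite{BCL}]\label{t:sphere}
Let $d\ge2$ and $q,r\in[2,\infty)$, and assume \eqref{e:scaling}. For $\rho=\rho_{\mathrm s}$, the exact range of validity of \eqref{e:smoothing} is
\begin{enumerate}
\item $\beta_->\beta_-^*$, when $\frac1q\le\frac{d-1}2(\frac12-\frac1r)$;
\item $\beta_-\ge\beta_-^*$, when $\frac1q>\frac{d-1}2(\frac12-\frac1r)$.
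\end{enumerate}
\end{theorem}

\begin{theorem}[Unit ball, \cite{BCL}]\label{t:ball}
The same is true for $\rho=\rho_{\mathrm b}$, with $\beta_-^*-\frac12$ in place of $\beta_-^*$.
\end{theorem}

Our aim is to give a simpler proof of these theorems. As in \cite{BBGL,BCL}, we pass to a cone multiplier, split it into dyadic pieces, bound each piece, and sum. In those papers the pieces are bounded using the Strichartz estimates, including the Keel--Tao endpoint \cite{KT}, with further arguments for $d=2,3$. The critical summation in \cite{BCL} is then carried out on three lines of exponents. The line $r=2$ uses localisation in time, weak-type estimates and real interpolation. The lines $q=2$ and (for $d=2$) $q=4$ use bilinear real interpolation. Complex interpolation supplies the remaining exponents.

In the proof below, each piece is bounded by the dispersive estimate and Young's inequality, and the whole summation is the computation \eqref{e:square}. Beyond elementary facts, we quote only the Littlewood--Paley inequality \eqref{e:LP} and the fixed-time dispersive estimate \eqref{e:dispersive}.

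The ingredients have precedents. The reduction to the cone multiplier and the necessary conditions are due to \cite{BBGL}, and we include proofs for completeness. The bound for one piece is an instance of the classical $TT^*$ method (see \cite{GV}). Playing two neighbouring exponents against each other is central to \cite{KT} and \cite{BCL}. Doing so by applying H\"older's inequality to products of dyadic pieces is familiar from proofs of refined Sobolev and Strichartz inequalities (see Killip and Vi\c{s}an \cite[Section 4]{KV}), and a general lemma which sums such products by expanding a power appears in Lee and Zhao \cite[Lemma 2.3]{LZ}. Our contribution is to observe that this device replaces the entire interpolation scheme of \cite{BCL}, and that the bounds it requires are within reach of Young's inequality.

\begin{organisation}
Section \ref{s:unified} combines the two theorems into one and reduces it to a statement about the cone multiplier, which is proved in Section \ref{s:cone}. Section \ref{s:paraboloid}, which is not needed for the main result, applies the same argument to the paraboloid.
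\end{organisation}

\section{The unified theorem and reduction to the cone multiplier}\label{s:unified}

Following \cite{BBGL,BCL}, we connect the sphere to the ball through the measures
\[
\mu_{-1}=\tfrac12\sigma,\qquad \mathrm{d}\mu_\kappa(v)=\frac{(1-|v|^2)_+^\kappa}{\Gamma(1+\kappa)}\dd v\quad(-1<\kappa\le0),
\]
and write $\rho_\kappa$ for the average with $\mu=\mu_\kappa$. Throughout, $y_+^\kappa$ means $y^\kappa$ for $y>0$ and $0$ otherwise. We call a triple $(q,r,\alpha)$ \emph{allowable} if $q,r\in[2,\infty)$,
\begin{equation}\label{e:allowable}
\alpha>-\frac12\qquad\text{and}\qquad\alpha\ge\alpha_\circ(q,r):=\frac1q+\frac{d-1}{2r}-\frac{d+1}4.
\end{equation}

\begin{theorem}[Unified, \cite{BCL}]\label{t:unified}
Let $d\ge2$, $q,r\in[2,\infty)$ and $\kappa\in[-1,0]$. Assume \eqref{e:scaling}, and put $\alpha=\beta_-+\frac\kappa2+\frac{d-1}4$. Then \eqref{e:smoothing} holds for $\rho=\rho_\kappa$ if and only if $(q,r,\alpha)$ is allowable.
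\end{theorem}

\begin{remark}
We have
\[
\alpha-\max\{\alpha_\circ,-\tfrac12\}=\beta_--\beta_-^*+\tfrac{1+\kappa}2,\qquad
\alpha_\circ+\tfrac12=\tfrac1q-\tfrac{d-1}2(\tfrac12-\tfrac1r).
\]
So allowability means $\beta_->\beta_-^*-\frac{1+\kappa}2$ when $\frac1q\le\frac{d-1}2(\frac12-\frac1r)$, and $\beta_-\ge\beta_-^*-\frac{1+\kappa}2$ otherwise. This is the formulation in \cite[Theorem 2.1]{BCL}. Theorems \ref{t:sphere} and \ref{t:ball} are the cases $\kappa=-1$ and $\kappa=0$.
\end{remark}

We write $\F g=\widehat g$ for the Fourier transform with kernel $e^{-i(x\cdot\xi+t\tau)}$; functions of $(x,v)$ are transformed in $x$ only. Constants implicit in $\lesssim$ and $\sim$ depend only on $d$, the exponents, and fixed auxiliary functions.

Our multipliers may be singular, so we first record what boundedness means. Let $m\ge0$ be locally bounded on an open set $\Omega\subset\R^{d+1}$ and zero elsewhere. For $q,r\in[2,\infty)$ the following are equivalent.
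\begin{enumerate}
\item[(a)] For all $g\in L^2$, the function $m\widehat g$ is a tempered distribution and $\|\F^{-1}(m\widehat g)\|_\lqr\lesssim\|g\|_2$.
\item[(b)] This estimate holds whenever $\widehat g$ has compact support in $\Omega$.
\item[(c)] For all Schwartz functions $h$,
\begin{equation}\label{e:dual}
\|m\widehat h\|_2\lesssim\|h\|_\lqrd.
\end{equation}
\end{enumerate}
Indeed, (a) contains (b). To get (c) from (b), take $\widehat g=\mathbf 1_Km\widehat h$, pair $\F^{-1}(m\widehat g)$ with $h$, and let the compact set $K$ increase to $\Omega$. Finally, (c) gives (a) by the Cauchy--Schwarz inequality and duality. By (c), boundedness passes from $m$ to any nonnegative multiplier which is pointwise $O(m)$.

Until Section \ref{s:paraboloid}, we take $\Omega=\{(\xi,\tau):|\tau|<|\xi|\}$. Define the cone multiplier operator $\C^\alpha$ by
\[
\F(\C^\alpha g)(\xi,\tau)=\mathbf 1_{[\frac12,2]}(|\xi|)\,(|\xi|-|\tau|)_+^\alpha\,\widehat g(\xi,\tau).
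\]
This differs from the operator in \cite{BBGL,BCL} only by a factor comparable to $1$ and by the use of a sharp cutoff in $|\xi|$.

\begin{proposition}[\cite{BBGL}]\label{p:reduction}
In the setting of Theorem \ref{t:unified}, the estimate \eqref{e:smoothing} is equivalent to the boundedness of $\C^\alpha:L^2\to\lqr$.
\end{proposition}

\begin{proof}
The image of $\mu_\kappa$ under $v\mapsto v_1$ has density $c(1-v_1^2)_+^{\kappa+(d-1)/2}$ with $c>0$. For $\kappa>-1$ this follows by integrating in $(v_2,\dots,v_d)$, and for $\kappa=-1$ from spherical coordinates. By rotation invariance, for $\xi\ne0$ the image of $\mu_\kappa$ under $v\mapsto\tau=-v\cdot\xi$ has density
\[
w(\xi,\tau)=\frac c{|\xi|}\bigg(1-\frac{\tau^2}{|\xi|^2}\bigg)_+^{\kappa+\frac{d-1}2}.
\]
Hence $JH(\xi,v)=(w^{-1/2}H)(\xi,-v\cdot\xi)$ defines an isometry $J$ of $L^2(\Omega)$ into $L^2(\mathrm d\xi\dd\mu_\kappa)$. The spatial Fourier transform of $\rho_\kappa f$ is $\int e^{-itv\cdot\xi}\widehat f(\xi,v)\dd\mu_\kappa(v)$, so for Schwartz $\varphi$,
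\[
\langle\widehat{\rho_\kappa f},\varphi\rangle
=2\pi\iint\widehat f(\xi,v)\,\overline{\varphi(\xi,-v\cdot\xi)}\dd\mu_\kappa(v)\dd\xi
=2\pi\langle\widehat f,J(w^{1/2}\varphi)\rangle.
\]
Thus $\widehat{\rho_\kappa f}$ is the function $2\pi w^{1/2}J^*\widehat f$, and
\[
\F(\diff\rho_\kappa f)=m\,b\,J^*\widehat f,\qquad
m(\xi,\tau)=|\xi|^{\beta_++\beta_--\frac12}\bigg(1-\frac{|\tau|}{|\xi|}\bigg)_+^\alpha.
\]
Here $b$ is a constant times a power of $1+|\tau|/|\xi|$, so $b\sim1$ on $\Omega$. The map $\widehat f\mapsto bJ^*\widehat f\in L^2(\Omega)$ is bounded and has the bounded right inverse $H\mapsto J(H/b)$. Therefore \eqref{e:smoothing} holds exactly when $\M g=\F^{-1}(m\widehat g)$ is bounded from $L^2$ to $\lqr$.

Where $\frac12\le|\xi|\le2$, the multipliers of $\M$ and $\C^\alpha$ are comparable. In particular, if $\M$ is bounded then so is $\C^\alpha$.

For the converse, let $P_j$ have multiplier $\chi(2^{-j}|\xi|)$, where $\chi\ge0$ is smooth, supported in $[\frac12,2]$, and $\sum_{j\in\mathbb Z}\chi(2^{-j}\,\cdot)=1$ on $(0,\infty)$. The Littlewood--Paley inequality \cite[Section 6.1]{Grafakos} states that
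\begin{equation}\label{e:LP}
\|a\|_{r}\lesssim\Big\|\Big(\sum_j|P_ja|^2\Big)^{1/2}\Big\|_{r},\qquad a\in L^r(\R^d),\quad 1<r<\infty.
\end{equation}
If $\C^\alpha$ is bounded, then $\|\M P_jg\|_\lqr\lesssim\|P_jg\|_2$ for $j=0$. By \eqref{e:scaling}, $m$ is homogeneous of degree $\frac dr+\frac1q-\frac{d+1}2$, so rescaling $(x,t)$ gives the same bound for every $j$. Since $q,r\ge2$, \eqref{e:LP} and Minkowski's inequality yield
\[
\|\M g\|_\lqr^2\lesssim\sum_j\|\M P_jg\|_\lqr^2\lesssim\sum_j\|P_jg\|_2^2\le\|g\|_2^2
\]
whenever $\widehat g$ has compact support in $\Omega$. This is (b) for $\M$.
\end{proof}

Theorem \ref{t:unified} is now reduced to the following form of \cite[Theorem 2.3]{BCL}.

\begin{theorem}\label{t:cone}
Let $d\ge2$, $q,r\in[2,\infty)$ and $\alpha\in\R$. Then $\C^\alpha:L^2\to\lqr$ is bounded if and only if $(q,r,\alpha)$ is allowable.
\end{theorem}

\section{Proof of Theorem \ref{t:cone}}\label{s:cone}

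\subsection{Outline}
We first show that the dyadic pieces of $\C^\alpha$ are uniformly bounded for every allowable triple. Unless $q=r=2$, an allowable triple is the midpoint, in the coordinates $(\frac1q,\frac1r,\alpha)$, of two allowable triples with different values of $\alpha$. H\"older's inequality then shows that the product of two pieces decays geometrically as their scales separate, which is enough to sum the square. Necessity is checked last, by testing on Gaussians.

\subsection{A single dyadic piece}
Fix a real radial $\phi\in C_c^\infty(\R^d\setminus\{0\})$ with $\phi(\xi)=1$ for $\frac12\le|\xi|\le2$, and let $U(t)$ be the operator on $\R^d$ with multiplier $\phi(\xi)^2e^{it|\xi|}$. The classical dispersive estimate (see \cite{GV}) reads
\begin{equation}\label{e:dispersive}
\|U(t)\|_{L^{r'}\to L^r}\lesssim(1+|t|)^{-(d-1)(\frac12-\frac1r)},\qquad 2\le r\le\infty.
\end{equation}
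We recall why it holds. The kernel of $U(t)$ is $O((1+|t|)^{-(d-1)/2})$: in polar coordinates, integrate by parts in the radius if $|x|\le|t|/2$, and use $|\widehat\sigma(y)|\lesssim(1+|y|)^{-(d-1)/2}$ otherwise. This gives the case $r=\infty$, Plancherel's theorem gives $r=2$, and the Riesz--Thorin theorem gives the rest.

\begin{proposition}\label{p:piece}
Let $(q,r,\alpha)$ be allowable and $0<\delta\le2$. If $u\in L^2(\R^{d+1})$ and $\widehat u$ is supported where $\frac12\le|\xi|\le2$ and $||\xi|-|\tau||\le\delta$, then
\[
\|u\|_\lqr\lesssim\delta^{-\alpha}\|u\|_2.
\]
\end{proposition}

\begin{proof}
Put $\nu=\frac2q-1-2\alpha$. The two conditions in \eqref{e:allowable} say precisely that
\[
\nu<\tfrac2q\qquad\text{and}\qquad\nu\le(d-1)(\tfrac12-\tfrac1r).
\]
Splitting $\widehat u$ according to the sign of $\tau$ and reversing time in one part, we may assume that $|\tau-|\xi||\le\delta$ on its support. Then $u=Tg$ with $\|g\|_2\lesssim\|u\|_2$, where $T$ has multiplier $\phi(\xi)e^{-(\tau-|\xi|)^2/(2\delta^2)}$. Inverting the Fourier transform in $\tau$, we find for Schwartz $h$ that
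\[
TT^*h(\cdot,t)=\frac{\delta}{2\sqrt\pi}\int_\R e^{-\delta^2s^2/4}\,U(s)h(\cdot,t-s)\dd s.
\]
By \eqref{e:dispersive}, $\|U(s)\|_{L^{r'}\to L^r}\lesssim(1+|s|)^{-\nu}$. Young's inequality $L^{q/2}*L^{q'}\subset L^q$ therefore gives
\begin{align*}
\|TT^*\|_{\lqrd\to\lqr}
&\lesssim\big\|\delta e^{-\delta^2s^2/4}(1+|s|)^{-\nu}\big\|_{L^{q/2}_s}\\
&=\delta^{-2\alpha}\big\|e^{-s^2/4}(\delta+|s|)^{-\nu}\big\|_{L^{q/2}_s}.
\end{align*}
The last norm is bounded uniformly in $\delta$, since $(\delta+|s|)^{-\nu}\le|s|^{-\nu}+(2+|s|)^{-\nu}$ and $\nu q/2<1$. As $\|T^*h\|_2^2=\langle TT^*h,h\rangle$, duality gives $\|T\|_{L^2\to\lqr}\lesssim\delta^{-\alpha}$.
\end{proof}

\begin{remark}
The Strichartz estimates enter \cite{BBGL,BCL} in order to prove this bound at $\alpha=-\frac12$, from where it is interpolated. We never need that value of $\alpha$.
\end{remark}

\subsection{Summation of the pieces}\label{ss:sum}
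Let $(q,r,\alpha)$ be allowable. If $q=r=2$, then $\alpha\ge0$ and $\C^\alpha$ is bounded by Plancherel's theorem. Otherwise, for $\varepsilon>0$ define
\[
\Big(\frac1{q_\pm},\frac1{r_\pm}\Big)=
\begin{cases}
(\frac1q\pm\varepsilon,\ \frac1r)&\text{if }q>2,\\[3pt]
(\frac1q,\ \frac1r\pm\frac{2\varepsilon}{d-1})&\text{if }q=2<r.
\end{cases}
\]
Since $\alpha_\circ(q_\pm,r_\pm)=\alpha_\circ(q,r)\pm\varepsilon$, we can fix $\varepsilon$ so small that both triples $(q_\pm,r_\pm,\alpha\pm\varepsilon)$ are allowable.

Let $g\in L^2$, with $\widehat g$ compactly supported in $\Omega$. For $k\ge-1$, let $\widehat{g_k}$ be the restriction of $\widehat g$ to the set $2^{-k-1}<|\xi|-|\tau|\le2^{-k}$, and put $u_k=\C^\alpha g_k$. Then $\C^\alpha g=\sum_ku_k$ is a finite sum, and $\|u_k\|_2\lesssim2^{-k\alpha}\|g_k\|_2$. Proposition \ref{p:piece}, applied to the two triples with $\delta=2^{-k}$, gives
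\[
\|u_k\|_{L^{q_\pm}_tL^{r_\pm}_x}\lesssim2^{\pm\varepsilon k}\|g_k\|_2.
\]
Now $|\C^\alpha g|^2\le2\sum_{j\le k}|u_ju_k|$, and $L^{q/2}_tL^{r/2}_x$ is a normed space because $q,r\ge2$. Also $\frac1{q_+}+\frac1{q_-}=\frac2q$ and $\frac1{r_+}+\frac1{r_-}=\frac2r$. The triangle inequality and H\"older's inequality thus give
\begin{equation}\label{e:square}
\begin{aligned}
\|\C^\alpha g\|_\lqr^2=\big\||\C^\alpha g|^2\big\|_{L^{q/2}_tL^{r/2}_x}
&\le2\sum_{j\le k}\|u_j\|_{L^{q_+}_tL^{r_+}_x}\|u_k\|_{L^{q_-}_tL^{r_-}_x}\\
&\lesssim\sum_{l\ge0}2^{-\varepsilon l}\sum_j\|g_j\|_2\|g_{j+l}\|_2\lesssim\|g\|_2^2.
\end{aligned}
\end{equation}
The last step uses the Cauchy--Schwarz inequality and $\sum_j\|g_j\|_2^2\le\|g\|_2^2$. Hence $\C^\alpha$ is bounded.

\subsection{The necessary conditions}
Suppose that $\C^\alpha$ is bounded, so that its multiplier satisfies \eqref{e:dual}. Let $h(x,t)=e^{-|x|^2-t^2}$. Since $\widehat h$ is bounded below on compact sets, \eqref{e:dual} shows that the multiplier is square integrable. This forces $\alpha>-\frac12$.

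Next we use the Knapp example $h_\delta(x,t)=h(x_1+t,\delta^{1/2}x',\delta t)$, where $x=(x_1,x')$ and $0<\delta<\frac14$. It satisfies
\[
\widehat{h_\delta}(\xi,\tau)=\delta^{-\frac{d+1}2}\,\widehat h\Big(\xi_1,\frac{\xi'}{\delta^{1/2}},\frac{\tau-\xi_1}\delta\Big),\qquad
\|h_\delta\|_\lqrd\sim\delta^{-\frac{d+1}2+\frac1q+\frac{d-1}{2r}}.
\]
The set where $1\le\xi_1\le\frac32$, $|\xi'|\le\delta^{1/2}$ and $\delta\le\xi_1-\tau\le2\delta$ has measure comparable to $\delta^{(d+1)/2}$. On it we have $1\le|\xi|\le2$, $\delta\le|\xi|-|\tau|\le3\delta$ and $\widehat{h_\delta}\sim\delta^{-(d+1)/2}$. So \eqref{e:dual} implies
\[
\delta^{\alpha+\frac{d+1}4}\lesssim\delta^{\frac1q+\frac{d-1}{2r}},
\]
and letting $\delta\to0$ gives $\alpha\ge\alpha_\circ(q,r)$. This proves Theorem \ref{t:cone}, and with it Theorems \ref{t:unified}, \ref{t:sphere} and \ref{t:ball}. \qed

\section{The paraboloid}\label{s:paraboloid}

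The proof of sufficiency used the shape of the cone only through \eqref{e:dispersive}. It therefore also gives the following companion result, which is \cite[Theorem 4.1]{BCL}.

\begin{theorem}
Let $d\ge1$ and $q,r\in[2,\infty)$. The operator with multiplier $|\tau-|\xi|^2|^\lambda$ is bounded from $L^2$ to $\lqr$ if and only if
\begin{equation}\label{e:lambda}
\lambda=\frac1q+\frac d{2r}-\frac{d+2}4\qquad\text{and}\qquad\lambda>-\frac12.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Omega$ be the complement of the paraboloid $\tau=|\xi|^2$. If the operator is bounded, then \eqref{e:dual} for a Gaussian $h$ gives $\lambda>-\frac12$. Applying \eqref{e:dual} to $h(Rx,R^2t)$ for all $R>0$ gives the value of $\lambda$.

Conversely, assume \eqref{e:lambda}, so that $\nu:=\frac2q-1-2\lambda=d(\frac12-\frac1r)<\frac2q$. The explicit Schr\"odinger kernel and the Riesz--Thorin theorem give $\|e^{-it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-\nu}$. Repeat the proof of Proposition \ref{p:piece} with $U(t)=e^{-it\Delta}$, letting $T$ have multiplier $e^{-(\tau-|\xi|^2)^2/(2\delta^2)}$. Since
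\[
\big\|\delta e^{-\delta^2s^2/4}|s|^{-\nu}\big\|_{L^{q/2}_s}=C\delta^{-2\lambda}\qquad\text{for every }\delta>0,
\]
we obtain $\|u\|_\lqr\lesssim\delta^{-\lambda}\|u\|_2$ whenever $\widehat u$ is supported where $|\tau-|\xi|^2|\le\delta$. Section \ref{ss:sum} now applies with $k\in\mathbb Z$, and with $\lambda$, $d$ and $|\tau-|\xi|^2|$ in place of $\alpha$, $d-1$ and $|\xi|-|\tau|$.
\end{proof}

\end{document}
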